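\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\bip}{bip}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
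\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\wH}{\widetilde{H}}

\begin{document}

\title[Two conjectures on symbolic depth functions]{Two conjectures on the depth of symbolic powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle two conjectures on the depth of symbolic powers of edge ideals. First, we show that the symbolic depth function of an edge ideal need not be non-increasing. It can rise by an arbitrarily large amount in one step and stay that high for an arbitrarily long time. Next, we prove Muta's conjecture that $\depth S/I(G)^{(k)}\geq\depth S/I(G)^{k}$ for every graph $G$ and every $k\geq1$. Both results hold over every field.
\end{abstract}

\subjclass[2020]{Primary: 13F55, 13C15; Secondary: 13D45, 05C70, 05E45}
\keywords{Edge ideals, depth, symbolic powers, local cohomology, factor-critical graphs.}

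\maketitle

\section{Introduction}

Let $K$ be a field, let $G$ be a finite simple graph on the vertex set $V$, and let $S=K[x_{v}:v\in V]$. The {\it edge ideal} of $G$ and its $k$-th {\it symbolic power} are
$$I(G)=(x_{u}x_{v}:uv\in E(G))\quad\mbox{and}\quad I(G)^{(k)}=\bigcap_{C}(x_{v}:v\in C)^{k},$$
where $C$ runs over the minimal vertex covers of $G$. This paper concerns the {\it symbolic depth function} $k\mapsto\depth S/I(G)^{(k)}$.

For any squarefree monomial ideal, the symbolic depth function is eventually constant, and its limit is its minimum \cite{ht2010,hktt2017}. It is non-increasing for cover ideals of graphs \cite[Theorem 3.2]{hktt2017}, but not for all squarefree monomial ideals \cite[Theorem 2.8]{nt2019}. Kimura, Terai, and Yassemi \cite[Problem 1.2]{kty2018} and Nguyen and N.V. Trung \cite[Question 2.9]{nt2019} asked what happens for edge ideals. Muta and Terai state the expected answer as follows.

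\begin{conj}[{\cite[Conjecture 1.1]{mt2026}}]\label{conj1}
For every graph $G$ and every $k\geq1$, we have
$$\depth S/I(G)^{(k)}\geq\depth S/I(G)^{(k+1)}.$$
\end{conj}

The conjecture holds for very well-covered graphs and graphs with a leaf \cite{kty2018}, and for a connected graph the value one persists once it is reached \cite[Theorem 3.5]{hlt2024}. Muta and Terai \cite{mt2026} derived the conjecture from several local conditions, such as the presence of two adjacent vertices of degree two. Under other local conditions they obtained inequalities of the form $\depth S/I(G)^{(k)}\geq\depth S/I(G)^{(k+t)}$. Recently, Wang and Lu \cite{wl2026} proved that the depth of the {\it ordinary} powers of every edge ideal is non-increasing, which gives Conjecture \ref{conj1} for bipartite graphs.

Our first result disproves Conjecture \ref{conj1}. It also shows that no fixed step $t$ works for all graphs, even if a bounded error is allowed.

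\begin{thm}[see Theorem \ref{main1}]\label{intro1}
Let $g,\ell\geq1$. There exist a connected graph $G$ and an integer $k$ such that, over every field,
$$\depth S/I(G)^{(j)}\geq\depth S/I(G)^{(k)}+g\quad\mbox{for all }1\leq j\leq k+\ell\mbox{ with }j\neq k.$$
\end{thm}

In the construction, the local cohomology class that determines the depth at the exponent $k$ comes from the fundamental class of a torus of large dimension. Every small change of the multidegree or of the exponent destroys this class. To arrange this we use Ramsey graphs of Erd\H{o}s and Rogers \cite{er1962}. Our graphs are very large, and we do not determine the least $k$ for which Conjecture \ref{conj1} fails.

In Section \ref{sec4}, we compare symbolic powers with ordinary powers. Their regularities are now known to be equal \cite{ch2026,crs2026,d2026}. For the depth, Muta proposed the following inequality.

\begin{conj}[{\cite[Conjecture 1.6]{m2026}}]\label{conj2}
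For every graph $G$ and every $k\geq1$, we have
$$\depth S/I(G)^{(k)}\geq\depth S/I(G)^{k}.$$
\end{conj}

Muta proved it for $k=2,3$ and showed that it fails for general squarefree monomial ideals \cite{m2026}. Muta and Terai proved it when each component of $G$ is unicyclic or bipartite \cite[Theorem 4.9]{mt2026}. We prove it for all graphs, by placing a combinatorial quantity between the two depths.

Write $\comp H$ for the number of connected components of a graph $H$, and $\mu(H)$ for the invariant of Definition \ref{mu}, which is the maximum size of a join of $H$ in the sense of Frank \cite{f1993}. Let $\cW_{k}$ be the set of all $W\subset V$, including $W=\emptyset$, such that $G[W]$ has no isolated vertex and $\mu(G[W])\leq k-1$. Put
$$\delta(W)=\depth K[x_{v}:v\notin N[W]]/I(G-N[W]).$$

\begin{thm}[see Theorem \ref{main2}]\label{intro2}
For every graph $G$ and every $k\geq1$, we have
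$$\depth S/I(G)^{(k)}\geq\min_{W\in\cW_{k}}\{\comp G[W]+\delta(W)\}\geq\depth S/I(G)^{k}.$$
In particular, Conjecture \ref{conj2} is true.
\end{thm}

The new part is the first inequality. The second follows from the formula of Wang and Lu \cite[Theorem 1.1]{wl2026}, which says that $\depth S/I(G)^{k}$ is the same minimum with only the bipartite components of $G[W]$ counted. We include a proof of the half of their formula that we need. For the first inequality, we separate the support of a multidegree from its exterior, as is done for the regularity in \cite{d2026}. We then order the independent sets by weight and break ties along a decomposition of the graph. This decomposition is modeled on Frank's strong ends \cite{f1993} and Seb\H{o}'s distance levels \cite{s1990}.

\section{Preliminaries}

All homology has coefficients in $K$. We often use the fact that if a complex with a finite filtration has nonzero homology in degree $i$, then so does one of the successive quotients.

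\subsection{Graphs and simplicial complexes}
For $W\subset V$, let $G[W]$ be the induced subgraph, let $N(W)$ be the set of vertices having a neighbor in $W$, and put $N[W]=W\cup N(W)$. For $\ba\in\ZZ^{V}$, put $\ba(W)=\sum_{v\in W}a_{v}$ and $|\ba|=\ba(V)$. The unit vectors are denoted by $\be_{v}$. The complex of independent sets of $G$ is denoted by $\Ind(G)$; it is $\{\emptyset\}$ if $V=\emptyset$. We use the nerve theorem for covers by simplices and by cells of a polyhedral complex.

A graph is {\it factor-critical} if deleting any one vertex leaves a graph with a perfect matching. We need three classical facts.
\begin{enumerate}
\item[(F1)] (Gallai--Edmonds; see \cite[Section 3.2]{lp1986}.) Every graph $H$ has a vertex set $X$ such that $H-X$ has at least $|X|$ components and all its components are factor-critical.
\item[(F2)] (Lov\'asz; see \cite[Theorem 5.5.1]{lp1986}.) Every factor-critical graph can be built from one vertex by successively adding ears of odd length. An {\it ear} is a path that meets the part already built exactly in its two ends, or a cycle that meets it in exactly one vertex.
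\item[(F3)] (Erd\H{o}s--Rogers \cite{er1962}.) For every $s\geq2$, there is a graph with no clique of size $s+1$ in which every set of at least half of the vertices contains a clique of size $s$.
\end{enumerate}

\subsection{Local cohomology and symbolic powers}
Let $J\subset S$ be a monomial ideal, let $\ba\in\ZZ^{V}$, and put $F=\{v:a_{v}<0\}$. The {\it degree complex} $\Delta_{\ba}(J)$ consists of the sets $F'\subset V\setminus F$ such that ${\bf x}^{\ba}\notin JS[x_{v}^{-1}:v\in F\cup F']$. Takayama's formula \cite[Theorem 1]{t2005} states that
$$\dim_{K}H^{i}_{\mathfrak m}(S/J)_{\ba}=\dim_{K}\wH_{i-|F|-1}(\Delta_{\ba}(J)),$$
where $\mathfrak m$ is the ideal of the variables. The definition of $I(G)^{(k)}$ gives
\begin{equation}\label{degcx}
\Delta_{\ba}(I(G)^{(k)})=\langle A\setminus F\,:\,F\subset A\in\Ind(G),\ \ba(V\setminus A)\leq k-1\rangle,
\end{equation}
and it suffices to take $A$ maximal here. For $k=1$ we recover Hochster's formula
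\begin{equation}\label{hochster}
\depth S/I(G)=\min\{|F|+q+1:F\in\Ind(G),\ \wH_{q}(\Ind(G-N[F]))\neq0\}.
\end{equation}

\subsection{Taylor complexes}
Let $\cA$ be a finite family of finite sets, with repetitions allowed, and let $W$ be a finite set. Let $\TT(\cA,W)$ be the complex whose basis in degree $i$ consists of the subfamilies $\cB\subset\cA$ with $|\cB|=i$ and $\bigcup\cB=W$. Its differential is the simplicial boundary, with the terms of smaller union omitted. This is the part of multidegree $W$ of the Taylor complex of $M=(\prod_{v\in A}x_{v}:A\in\cA)$ tensored with $K$, so its $i$-th homology is $\Tor_{i}(S/M,K)_{W}$. Put
$$\pi(\cA,W)=\inf\{i:H_{i}(\TT(\cA,W))\neq0\}\in\NN\cup\{\infty\}.$$

\begin{lemma}\label{taylor}
Suppose that $W\neq\emptyset$ and $H_{i}(\TT(\cA,W))\neq0$.
\begin{enumerate}
\item $W$ is a union of $i$ inclusion-minimal members of $\cA$.
\item Some $X\subset W$ with $|X|\leq i$ meets every member of $\cA$ contained in $W$.
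\item If $B\in\cA$ and $B\subset W$, then $H_{i-1}(\TT(\cA,W\setminus B_{0}))\neq0$ for some nonempty $B_{0}\subset B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The homology depends only on $M$, so we may discard repeated and non-minimal members.

(2) By \cite[Theorem 1.34]{ms2005}, the complex of all $X\subset W$ such that $W\setminus X$ contains a member of $\cA$ has $\wH_{i-2}\neq0$. Hence some subset of $W$ of size at most $i$ is not a face.

(3) The $\cB$ for which $B_{0}=W\setminus\bigcup(\cB\setminus\{B\})$ is nonempty span a subcomplex. The quotient is the mapping cone of an identity map, so it is acyclic. Filtering the subcomplex by $|B_{0}|$ gives direct sums of the complexes $\TT(\cA,W\setminus B_{0})$, shifted by one.
\end{proof}

\section{Failure of the non-increasing property}\label{sec3}

In this section, we prove Theorem \ref{intro1}. We first construct a graph $H$ and bound the Betti numbers of ideals generated by large independent sets of $H$. We then add vertices to $H$ so that these Betti numbers control the symbolic depth function.

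Fix $g,\ell\geq1$, and put
$$\theta=2\ell^{2},\qquad\kappa=\ell+2\theta,\qquad\lambda=22\kappa^{4},\qquad h=\lambda+g.$$
Let $\Gamma$ be the graph on $(\ZZ/4\ZZ)^{h}\times\{0,\ldots,\lambda\}$ in which $(p,s)$ and $(p',s')$ are adjacent if and only if $p_{j}-p'_{j}=2$ for some $j$. It has $\nu=(\lambda+1)4^{h}$ vertices and is regular of degree $w=(\lambda+1)(4^{h}-3^{h})>\lambda$.

\begin{lemma}\label{torus}
Let $D'\subset D\subset V(\Gamma)$ with $|D|\leq\lambda$, and let $\Sigma=\Ind(\Gamma-(D\cup N(D')))$. If $D'=\emptyset$, then $\Sigma$ is homotopy equivalent to the $h$-dimensional torus. If $D'\neq\emptyset$, then $\wH_{q}(\Sigma)=0$ for all $q\geq1$.
\end{lemma}
\begin{proof}
Let $C_{j}$ be the subcomplex of the $4$-cycle on $\ZZ/4\ZZ$ obtained by deleting the vertices $p_{j}+2$ for $(p,s)\in D'$. Since $|D|\leq\lambda$, the vertex set of $\Sigma$ projects onto $\prod_{j}V(C_{j})$. The complex $\Sigma$ is covered by the simplices $\{(p,s)\in V(\Sigma):p_{j}\in\sigma_{j}\mbox{ for all }j\}$, where each $\sigma_{j}$ is a nonempty face of $C_{j}$. This cover has the same nerve as the cover of $\prod_{j}C_{j}$ by the cells $\prod_{j}\sigma_{j}$. Hence $\Sigma\simeq\prod_{j}C_{j}$. If $D'=\emptyset$, each $C_{j}$ is a circle. Otherwise, each $C_{j}$ is empty or has contractible components.
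\end{proof}

Next, choose a graph $\Lambda$ on $\{1,\ldots,r\}$ with the following properties.
\begin{enumerate}
\item[($\Lambda$1)] There is no clique of size $w$.
\item[($\Lambda$2)] Every set of at least $r/2$ vertices contains a clique of size $w-1$.
\item[($\Lambda$3)] Given a vertex $i$ and at most $\kappa$ other vertices, some clique of size $w-1$ contains $i$ and avoids the others.
\end{enumerate}
To obtain $\Lambda$, start with a graph from (F3), delete the vertices that lie in no clique of size $w-1$, and replace each remaining vertex by $\kappa+1$ pairwise non-adjacent copies. Both operations preserve ($\Lambda$1) and ($\Lambda$2). Note that $r>\kappa$.

Let $\Gamma_{1},\ldots,\Gamma_{r}$ be disjoint copies of $\Gamma$, and let $U=E(\Gamma)\times\{1,\ldots,r\}$ be the set of all their edges. The sets $\{\varepsilon\}\times\{1,\ldots,r\}$ are called {\it layers}. For a vertex $x$ of some $\Gamma_{i}$, the {\it star} $A_{x}\subset U$ is the set of the $w$ edges at $x$. Define a graph $H$ on $U$ as follows. Two distinct elements are {\it non-adjacent} if and only if they lie in a common star, or they are $(\varepsilon,i)$ and $(\varepsilon,i')$ with $ii'\in E(\Lambda)$.

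Every independent set of $H$ lies in one $\Gamma_{i}$ or in one layer. If it has at least four elements, it is either a {\it substar}, that is, a subset of $A_{x}$ for a unique {\it center} $x$, or a {\it cross set} $\{\varepsilon\}\times Q$, where $Q$ is a clique of $\Lambda$. By ($\Lambda$1), the stars are the only independent sets of size at least $w$. Put
$$n=|U|=r\nu w/2\qquad\mbox{and}\qquad\pi^{*}=r(\nu-h-1).$$
Then $\pi^{*}+g\leq r\nu$.

We consider the following data: a set $R\subset U$ with complement $W=U\setminus R$, a vector $\bc\in\NN^{W}$, a number $d_{T}\in\NN$ for each $\theta$-element subset $T\subset U$, and an integer $\rho\leq\kappa$. Put
$$d(A)=\sum_{T\cap A\neq\emptyset}d_{T},\qquad P=\supp\bc,\qquad Z=W\cap\bigcup_{d_{T}>0}T.$$
An independent set $A\subset W$ of $H$ is {\it admissible} if
\begin{equation}\label{adm}
(w-|A|)+\bc(W\setminus A)+d(A)\leq\rho.
\end{equation}
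Let $\cA$ be the family of admissible sets. Each $A\in\cA$ satisfies $|A|\geq w-\kappa\geq4$ and $|A\cap Z|\leq\kappa\theta$. We want a lower bound for $\pi(\cA,W)$.

The main case is $\rho=|\bc|$. In this case \eqref{adm} becomes
\begin{equation}\label{adm2}
\bc(A)\geq(w-|A|)+d(A),
\end{equation}
so an admissible set that misses $P$ is a star disjoint from $R\cup Z$. Call a vertex of some $\Gamma_{i}$ {\it dead} if it is not the center of an admissible substar. Then, for $\rho=|\bc|$,
\begin{equation}\label{dead}
\mbox{a vertex that lies on an edge of $R\cup Z$ but on no edge of $P$ is dead.}
\end{equation}

\begin{lemma}\label{deadlemma}
Suppose that $\rho=|\bc|$, that $R$ has at most $\kappa$ edges in each $\Gamma_{i}$, and that there is a dead vertex. Then $\pi(\cA,W)\geq\pi^{*}+g$.
\end{lemma}
\begin{proof}
We may assume that the admissible sets cover $W$. Then each $z\in Z$ lies in an admissible set that meets $P$. So either $z$ lies in a layer meeting $P$, or $z\in A_{x}$, where $x$ is an end of an edge of $P$ and the center of an admissible substar. For such an $x$ we have $|A_{x}\cap Z|\leq\kappa+\kappa\theta\leq\kappa^{2}$. Since $|P|\leq\kappa$, each $\Gamma_{i}$ contains at most $\kappa+2\kappa^{3}$ edges of $Z$. Let $Q_{i}$ be the set of vertices of $\Gamma_{i}$ lying on an edge of $P\cup R\cup Z$. Then $|Q_{i}|\leq10\kappa^{3}$.

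If $x\in V(\Gamma_{i})\setminus Q_{i}$, then $A_{x}$ is admissible and no proper subset of it is. Call all admissible sets other than these stars {\it exceptional}. An exceptional set is a substar with center in some $Q_{i}$, or a cross set in a layer meeting $P$. Filter $\TT(\cA,W)$ by the number of exceptional members of $\cB$. The successive quotients are direct sums, over families $\cE$ of exceptional sets, of complexes $\TT_{1}\otimes\cdots\otimes\TT_{r}$ shifted by $|\cE|$. Here the basis of $\TT_{i}$ consists of the sets $Y\subset V(\Gamma_{i})\setminus Q_{i}$ that meet every edge of $\Gamma_{i}$ in $W\setminus\bigcup\cE$, and $Y$ has degree $|Y|$.

Fix $\cE$, and let $Q'_{i}\subset Q_{i}$ be the set of centers in $\Gamma_{i}$ of the substars in $\cE$. Then $|\cE|\geq\sum_{i}|Q'_{i}|$. By the K\"unneth formula, it suffices to prove the following claim: if $H_{q}(\TT_{i})\neq0$, then $|Q'_{i}|+q\geq\nu-h-1$, and $|Q'_{i}|+q\geq\nu-h-1+g$ when $\Gamma_{i}$ has a dead vertex.

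Let $O$ be the set of vertices in $V(\Gamma_{i})\setminus Q_{i}$ that lie on an edge of a layer meeting $P$, or are joined to $Q'_{i}$ by an edge outside $\bigcup\cE$. An admissible substar omits at most $\kappa$ edges of its star, so $|O|\leq2\kappa+10\kappa^{4}$. Hence $D=Q_{i}\cup O$ has at most $\lambda$ elements. Filter $\TT_{i}$ by $|Y\cap O|$. The successive quotients are direct sums indexed by the set $Y\cap O$. Fix this set and put $D'=D\setminus(Q'_{i}\cup Y)$.

An edge $xx'$ of $\Gamma_{i}$ with $x\notin D$ belongs to $W$, and it belongs to $\bigcup\cE$ if and only if $x'\in Q'_{i}$. Therefore, unless our summand is zero, the map $Y\mapsto F=V(\Gamma_{i})\setminus(D\cup Y)$ identifies it with the augmented cochain complex of $\Ind(\Gamma_{i}-(D\cup N(D')))$. Under this identification,
$$|Q'_{i}|+|Y|=\nu-|D'|-|F|.$$
We apply Lemma \ref{torus}. If $D'=\emptyset$, cohomology occurs only for $|F|\leq h+1$, and then the right side is at least $\nu-h-1$. If $D'\neq\emptyset$, it occurs only for $|F|\leq1$, and then the right side is at least $\nu-\lambda-1=\nu-h-1+g$. A dead vertex of $\Gamma_{i}$ lies in $Q_{i}\setminus Q'_{i}\subset D'$. This proves the claim.
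\end{proof}

When there is no dead vertex, we use a cross set to produce one.

\begin{lemma}\label{critical}
Suppose that $\rho=|\bc|\leq\ell+|R|$ and $0<|\bc|+|R|<\kappa$. Then $\pi(\cA,W)\geq\pi^{*}+g$.
\end{lemma}
\begin{proof}
We use induction on $|\bc|$. By Lemma \ref{deadlemma}, we may assume that there is no dead vertex. Let $V(P)$ be the set of ends of edges of $P$. By \eqref{dead}, every edge of $R\cup Z$ has both ends in $V(P)$. Since $|\bc|+|R|>0$, it follows that $P\neq\emptyset$.

We claim that $P\not\subset Z$. Suppose that $P\subset Z$. For $x\in V(P)$, take an admissible substar $A$ with center $x$. It meets $P$, since otherwise it would be the whole star $A_{x}$, which does meet $P$. Thus $d(A)\geq1$, and \eqref{adm2} gives $\bc(A_{x}\cap W)\geq|A_{x}\cap R|+1$. Summing over $x\in V(P)$, we get $2|\bc|\geq2|R|+|V(P)|$, so $|V(P)|\leq2\ell$. As $Z\neq\emptyset$, there is a set $T$ with $d_{T}>0$. Its $\theta$ edges lie in $R\cup Z$, so their ends lie in $V(P)$. This is impossible because $\theta>\binom{2\ell}{2}$.

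Take $u\in P\setminus Z$. By ($\Lambda$3), there is a cross set $B\ni u$ of size $w-1$ whose other elements lie in copies $\Gamma_{i}$ containing no edge of $P$. These copies contain no edge of $R\cup Z$. Hence $B\subset W$ and $d(B)=0$, so $B$ is admissible. By Lemma \ref{taylor} (3), it suffices to show that $\pi(\cA,W\setminus B_{0})\geq\pi^{*}+g$ for each nonempty $B_{0}\subset B$.

By \eqref{adm2}, the members of $\cA$ contained in $W\setminus B_{0}$ are the admissible sets for the data $R'=R\cup B_{0}$, $\bc'=\bc|_{W\setminus B_{0}}$, $d$, and $\rho'=|\bc'|$. If $B_{0}=\{u\}$, the induction hypothesis applies to these data. Otherwise, $B_{0}$ has an edge in a copy containing no edge of $P$, and the ends of this edge are dead for the new data by \eqref{dead}. Since $R'$ has at most $|R|+1\leq\kappa$ edges in each copy, Lemma \ref{deadlemma} applies.
\end{proof}

We now allow $\rho\neq|\bc|$.

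\begin{prop}\label{vanishing}
Suppose that $|R|<\theta$, $\rho\leq\ell+|R|$, and $(R,\rho)\neq(\emptyset,0)$. Then $\pi(\cA,W)\geq\pi^{*}+g$.
\end{prop}
\begin{proof}
If $\rho<0$, there is no admissible set. So assume $0\leq\rho<\ell+\theta$.

{\bf Case 1.} Suppose that $|\bc|=\rho$. Then Lemma \ref{critical} applies.

{\bf Case 2.} Suppose that $|\bc|>\rho$. Choose $P'\subset P$ with $|P'|\leq\rho+1\leq\kappa$ and $\bc(P')>\rho$. Every admissible set meets $P'$, so it lies in a copy or a layer meeting $P'$. Since $r>\kappa$ and $|E(\Gamma)|>\kappa+\theta$, some element of $W$ lies in no such copy or layer. Hence $\TT(\cA,W)=0$.

{\bf Case 3.} Suppose that $|\bc|<\rho$. We show that $\pi(\cA,W)>r\nu$. If $|Z|>\kappa^{2}r\nu$, then $r\nu$ admissible sets cannot cover $Z$, and we are done. Otherwise, for every $X\subset W$ with $|X|\leq r\nu$, we have
$$|R\cup Z\cup X|\leq2\kappa^{2}r\nu=4\kappa^{2}n/w\leq n/2.$$
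So some layer has at least $r/2$ elements outside $R\cup Z\cup X$. By ($\Lambda$2), they contain a cross set of size $w-1$. This set is admissible, because $1+|\bc|\leq\rho$, and it misses $X$. The assertion follows from Lemma \ref{taylor} (2).
\end{proof}

Let $G_{0}$ be obtained from $H$ by adding, for each $\theta$-element subset $T\subset U$, a new vertex $y_{T}$ whose neighbors are exactly the elements of $T$. Let $G$ be obtained from $G_{0}$ by replacing each vertex by $\pi^{*}+g$ pairwise non-adjacent copies, where copies of adjacent vertices are adjacent. Since $\theta\geq2$, both graphs are connected.

\begin{thm}\label{main1}
Let $G$ be as above and let $k=n-w+1$. Then $\depth S/I(G)^{(k)}\leq\pi^{*}-1$, while
$$\depth S/I(G)^{(j)}\geq\pi^{*}+g-1\quad\mbox{for all }1\leq j\leq k+\ell\mbox{ with }j\neq k.$$
\end{thm}
\begin{proof}
First, we pass to $G_{0}$. Let $i<\pi^{*}+g$, and suppose that $H^{i}_{\mathfrak m}(S/I(G)^{(j)})_{\ba}\neq0$. The set $F=\{v:a_{v}<0\}$ has at most $i$ elements by Takayama's formula. If $F\neq\emptyset$, then some vertex of $F$ has a copy outside $F$. This copy lies in every maximal independent set containing $F$, so \eqref{degcx} is a cone, a contradiction. Hence $\ba\geq0$. For any $\ba\geq0$, let $\bb\in\NN^{V(G_{0})}$ be obtained by adding up the coordinates of the copies of each vertex. The maximal independent sets of $G$ are the preimages of those of $G_{0}$. So the facets of $\Delta_{\ba}(I(G)^{(j)})$ and those of $\Delta_{\bb}(I(G_{0})^{(j)})$ have the same nerve. Thus, for $i<\pi^{*}+g$,
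\begin{equation}\label{reduce}
H^{i}_{\mathfrak m}(S/I(G)^{(j)})\neq0\iff\wH_{i-1}(\Delta_{\bb}(I(G_{0})^{(j)}))\neq0\mbox{ for some }\bb\geq0.
\end{equation}

Next, fix $\bb\geq0$ and $j$, and put $d_{T}=b_{y_{T}}$. Let $\cG$ be the family of independent sets $A$ of $H$ with $\bb(U\setminus A)+d(A)\leq j-1$. We may assume that $\cG\neq\emptyset$, since otherwise the degree complex is void. By \eqref{degcx}, $\Delta_{\bb}(I(G_{0})^{(j)})$ is the union of the simplices $A\cup\{y_{T}:T\cap A=\emptyset\}$ for $A\in\cG$. The simplices indexed by $\cB\subset\cG$ have a common vertex if and only if $|U\setminus\bigcup\cB|\geq\theta$. Indeed, this is the condition for a common vertex $y_{T}$. If they have a common vertex $u\in U$, then $\bigcup\cB$ lies in the union of the copy and the layer of $u$, so the condition also holds.

Let $\mathbb{L}$ be the chain complex of the full simplex on $\cG$ relative to this nerve, with $\cB$ in degree $|\cB|$. Then
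\begin{equation}\label{relative}
\wH_{i-1}(\Delta_{\bb}(I(G_{0})^{(j)}))\cong H_{i+1}(\mathbb{L}).
\end{equation}
Filtering $\mathbb{L}$ by $|\bigcup\cB|$ gives direct sums of the complexes $\TT(\cG,W)$, where $W=U\setminus R$ and $|R|<\theta$.

Fix such an $R$. If $b_{z}=0$ for some $z\in W$, then no minimal member of $\cG$ contains $z$, and $\TT(\cG,W)$ is acyclic by Lemma \ref{taylor} (1). Otherwise, put $c_{z}=b_{z}-1$ for $z\in W$. For $A\subset W$, we have
$$\bb(U\setminus A)=\bb(R)+(n-|R|-|A|)+\bc(W\setminus A).$$
Hence the members of $\cG$ contained in $W$ are the sets satisfying \eqref{adm} with
$$\rho=j-k+|R|-\bb(R).$$

Suppose that $j\leq k+\ell$ and $j\neq k$. Then $\rho\leq\ell+|R|$, and $\rho\neq0$ if $R=\emptyset$. By Proposition \ref{vanishing}, $\mathbb{L}$ has no homology in degrees less than $\pi^{*}+g$. The lower bound follows from \eqref{reduce} and \eqref{relative}.

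Finally, let $j=k$, and let $\bb$ be $1$ on $U$ and $0$ elsewhere. Then $\cG$ is the family of stars. The complex $\TT(\cG,U)$ is the tensor product of $r$ copies of the augmented cochain complex of $\Ind(\Gamma)$, with a face $F$ placed in degree $\nu-|F|$. By Lemma \ref{torus}, it has nonzero homology in degree $r(\nu-h-1)=\pi^{*}$. The kernel of the surjection $\mathbb{L}\to\TT(\cG,U)$ is filtered by the terms with $R\neq\emptyset$, so it has no homology in degree $\pi^{*}-1$ by Proposition \ref{vanishing}. Hence $H_{\pi^{*}}(\mathbb{L})\neq0$, and $H^{\pi^{*}-1}_{\mathfrak m}(S/I(G)^{(k)})\neq0$.
\end{proof}

The depth in these examples later comes back down. Choose $\theta$ elements of $U$ in distinct copies and distinct layers. They form a clique $T$ of $H$. If we pick one copy in $G$ of each vertex of $T\cup\{y_{T}\}$, then every minimal vertex cover of $G$ contains exactly $\theta$ of the chosen vertices. Hence \cite[Theorem 3.1]{mt2026} gives $\depth S/I(G)^{(k+\theta)}\leq\depth S/I(G)^{(k)}$. For $\ell=1$ we have $\theta=2$, so the step $t=2$ in that theorem cannot be lowered to $1$.

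\section{Comparison with the depth of ordinary powers}\label{sec4}

In this section, we prove Theorem \ref{intro2}. We first decompose a connected graph into factor-critical pieces. We use this decomposition to bound the depth of symbolic powers from below, and then bound the depth of ordinary powers from above.

\begin{defi}\label{mu}
An {\it extension} of a graph $H$ is obtained by adding new vertices, each adjacent exactly to the two ends of an edge of $H$. For a connected graph $H$, let $\mu(H)$ be the least $s$ such that $H$ has a factor-critical extension with $2s+1$ vertices. For a general graph, $\mu$ is the sum of its values on the components.
\end{defi}

Such an extension exists by Lemma \ref{layering} below. By (F2) and Frank's theorem on ear decompositions \cite{f1993}, $\mu(H)$ is the maximum size of a join of $H$, which is the invariant used in \cite{wl2026}. We do not use this fact.

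\begin{defi}
A {\it layering} of a connected graph $H$ consists of a partition of $V(H)$ into {\it blocks}, which are the nodes of a rooted tree, a partition of each block into {\it cells}, and a choice, for each non-root block $\beta$, of a cell $L(\beta)$ of its parent. We require the following.
\begin{enumerate}
\item[(L1)] Every edge of $H$ lies inside a block or joins some $\beta$ to $L(\beta)$.
\item[(L2)] For each block, the graph on its cells, in which two cells are adjacent if an edge of $H$ joins them, is factor-critical.
\end{enumerate}
If $q_{\beta}$ is the number of cells of $\beta$, the {\it value} of the layering is $\sum_{\beta}(q_{\beta}+1)/2-1$.
\end{defi}

Since $H$ is connected, each non-root block $\beta$ has a neighbor in $L(\beta)$.

\begin{lemma}\label{layering}
For every connected graph $H$, there is an $s$ such that $H$ has a layering of value $s$ and a factor-critical extension with $2s+1$ vertices. In particular, $H$ has a layering of value at least $\mu(H)$.
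\end{lemma}
\begin{proof}
We use induction on $|V(H)|$. If $H$ is factor-critical, take one block with singleton cells, and take $H$ itself as the extension.

Otherwise, the set $X_{0}$ given by (F1) is nonempty. Choose a minimal nonempty family $D_{1},\ldots,D_{m}$ of components of $H-X_{0}$ whose set $X\subset X_{0}$ of neighbors has at most $m$ elements. By minimality, each proper nonempty subfamily has more neighbors than members. Together with the connectedness of $H$, this gives $|X|=m$. Put $D=\bigcup_{j}V(D_{j})$ and $W=X\cup D$. By Hall's theorem, any $m-1$ of the $D_{j}$ can be matched to any $m-1$ vertices of $X$. As the $D_{j}$ are factor-critical, $H[W]-\{x,v\}$ has a perfect matching for all $x\in X$ and $v\in D$. Add a new vertex $z$ adjacent to the two ends of an edge between $X$ and $D$. It follows that the graph on $W\cup\{z\}$ is factor-critical.

Let $\bar{H}$ be obtained from $H$ by contracting $W$ to a vertex $\bar{x}$. By induction, $\bar{H}$ has a layering of value $\bar{s}$ and a factor-critical extension $\bar{H}^{+}$ with $2\bar{s}+1$ vertices. Replace $\bar{x}$ by $X$ in its cell $L$, and add each $V(D_{j})$ as a new block with singleton cells and with $L(V(D_{j}))=L$. Every edge leaving $W$ has an end in $X$, so this is a layering of $H$. Its value is $s=\bar{s}+|W|/2$.

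Let $H^{+}$ be obtained from $H$ by adding $z$ and, for each new vertex of $\bar{H}^{+}$, a new vertex on an edge of $H$ that maps to the corresponding edge of $\bar{H}$. Then $H^{+}$ has $2s+1$ vertices, and contracting $W\cup\{z\}$ gives $\bar{H}^{+}$. For any vertex $v$ of $H^{+}$, take a perfect matching of $\bar{H}^{+}$ minus the image of $v$ and lift it. Exactly one vertex of $W\cup\{z\}$ is covered by the lift or equals $v$, and the others can be matched among themselves. Hence $H^{+}$ is factor-critical.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
Let $H$ be a graph without isolated vertices on a nonempty set $W$, and let $\ba\in\NN^{W}$ have positive entries. Let $\cA$ be the family of independent sets $A$ with $\ba(W\setminus A)\leq k-1$. If $H_{p+1}(\TT(\cA,W))\neq0$, then $\comp H\leq p$ and $\mu(H)\leq k-1$.
\end{prop}
\begin{proof}
Choose a layering of each component as in Lemma \ref{layering}. Number the vertices $v_{1},v_{2},\ldots$ so that the vertices of each block precede those of its descendants. Define positive weights $\omega(v_{i})=a_{v_{i}}-2^{-i}$. Distinct sets have distinct $\omega$-weights, and $\omega(B)>\omega(A)$ implies $\ba(B)\geq\ba(A)$. Moreover, for disjoint sets $X$ and $Y$, we have the following rule:
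\begin{equation}\label{tie}
\begin{gathered}
\mbox{if $\omega(X)\geq\omega(Y)$ and the first vertex of $X\cup Y$ lies in $X$,}\\
\mbox{then $\ba(X)\geq\ba(Y)+1$.}
\end{gathered}
\end{equation}

Filter $\TT(\cA,W)$ by the member $A$ of $\cB$ of least $\omega$-weight, and put $C=W\setminus A$. The quotient indexed by $A$ is $\TT(\cA',C)$ shifted by one, where $\cA'$ is the family of the sets $B\setminus A$ with $B$ independent and $\omega(B)>\omega(A)$. The sets occurring in $\cA'$ are exactly the independent sets $Z\subset C$ with
$$\omega(Z)>\omega(N(Z)\cap A),$$
since such a $Z$ arises from $B=Z\cup(A\setminus N(Z))$. We call them {\it improving}. By Lemma \ref{taylor} (1), there is an $A\in\cA$ such that
$$C=Z_{1}\cup\cdots\cup Z_{p},$$
where each $Z_{t}$ is a minimal improving set. The difference $\omega(Z)-\omega(N(Z)\cap A)$ is additive over the components of $H$, so each $Z_{t}$ lies in one component. Every component meets $C$. Hence $\comp H\leq p$.

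Let $L$ be a cell that meets $C$, and let $\beta_{1},\ldots,\beta_{m}$ be the blocks contained in $A$ with $L(\beta_{j})=L$. We claim that
\begin{equation}\label{charge}
\ba(L\cap C)\geq m+1.
\end{equation}
We may assume that $m\geq1$. Let $V_{j}$ be the union of $\beta_{j}$ and its descendants. By (L1), every edge leaving $V_{j}$ joins $\beta_{j}$ to $L$. Each $\beta_{j}$ has a neighbor in $L$, and this neighbor lies in $C$. Assign $j$ to the least $t$ such that $Z_{t}\cap L$ contains a neighbor of $\beta_{j}$. Fix a $t$ to which a nonempty set $J$ of indices is assigned, and put
$$Z=Z_{t},\qquad Z^{*}=(Z\cap L)\setminus(Z_{1}\cup\cdots\cup Z_{t-1})\neq\emptyset.$$
The sets $Z^{*}$ for different $t$ are disjoint, so it suffices to show that $\ba(Z^{*})\geq|J|+1$.

For $j\in J$, put $X_{j}=Z\cap V_{j}$ and $Y_{j}=N(Z)\cap A\cap V_{j}$. The set $Y_{j}$ meets $\beta_{j}$, while $X_{j}$ does not. In particular, $N(X_{j})\cap A\subset Y_{j}$. The proper subset $X_{j}$ of $Z$ is not improving, so $\omega(Y_{j})\geq\omega(X_{j})$. The first vertex of $X_{j}\cup Y_{j}$ lies in $Y_{j}\cap\beta_{j}$, and \eqref{tie} gives
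$$\ba(Y_{j})\geq\ba(X_{j})+1.$$
Now put $X=Z^{*}\cup\bigcup_{j\in J}X_{j}$ and $Y=\bigcup_{j\in J}Y_{j}$. By the choice of $t$, the set $Z\setminus X$ has no neighbor in $Y$. It is a proper subset of $Z$, so it is not improving, and
$$\omega(Z\setminus X)\leq\omega(N(Z)\cap A)-\omega(Y)<\omega(Z)-\omega(Y).$$
Thus $\omega(X)>\omega(Y)$. The first vertex of $X\cup Y$ lies in $Z^{*}$, so \eqref{tie} gives $\ba(X)\geq\ba(Y)+1$. Combining these inequalities, we get $\ba(Z^{*})\geq|J|+1$. This proves \eqref{charge}.

Sum \eqref{charge} over the cells that meet $C$ in a fixed component $H'$. We find that $\ba(C\cap V(H'))$ is at least the number of these cells plus the number of non-root blocks of $H'$ contained in $A$. Suppose that a block has $q\geq3$ cells. Those contained in $A$ form an independent set of a factor-critical graph, so there are at most $(q-1)/2$ of them, and the block contributes at least $(q+1)/2$ to the count. A block with one cell contributes $1$, unless it is the root and lies in $A$. Hence $\ba(C\cap V(H'))$ is at least the value of the layering, which is at least $\mu(H')$. Therefore $k-1\geq\ba(C)\geq\mu(H)$.
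\end{proof}

We can now bound the depth of symbolic powers. We use the notation $\cW_{k}$ and $\delta(W)$ from the introduction.

\begin{prop}\label{lower}
For every graph $G$ and every $k\geq1$, there exists $W\in\cW_{k}$ such that $\depth S/I(G)^{(k)}\geq\comp G[W]+\delta(W)$.
\end{prop}
\begin{proof}
Let $i=\depth S/I(G)^{(k)}$, and choose $\ba$ with $H^{i}_{\mathfrak m}(S/I(G)^{(k)})_{\ba}\neq0$. The set $F=\{v:a_{v}<0\}$ is independent. Put $G'=G-N[F]$ and $q=i-|F|-1$. For $W\subset V(G')$, put $\Sigma_{W}=\Ind(G'-N(W))$, so that $\Sigma_{W}\cap\Sigma_{W'}=\Sigma_{W\cup W'}$. Let $\cA$ be the family of independent sets $A\subset V(G')\cap\supp\ba$ with $\ba(V\setminus(F\cup A))\leq k-1$. By \eqref{degcx},
$$\Delta:=\Delta_{\ba}(I(G)^{(k)})=\bigcup_{A\in\cA}\Sigma_{A},\qquad\mbox{and}\qquad\wH_{q}(\Delta)\neq0.$$

We find $W\in\cW_{k}$ with $W\subset V(G')$, and $p\geq\comp G[W]$, such that
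\begin{equation}\label{ext}
\wH_{q-p}(\Ind(G'-N[W]))\neq0.
\end{equation}
If $\emptyset\in\cA$, then $\Delta=\Ind(G')$, and we take $W=\emptyset$ and $p=0$. Otherwise, consider the Mayer--Vietoris double complex $\bigoplus_{\emptyset\neq\cB\subset\cA}\widetilde{C}_{\bullet}(\Sigma_{\bigcup\cB})$, with $\cB$ in horizontal degree $|\cB|-1$. Its total complex computes $\wH_{\bullet}(\Delta)$. Filtering by $|\bigcup\cB|$ gives direct sums of the complexes $\TT(\cA,W)\otimes\widetilde{C}_{\bullet}(\Sigma_{W})$, shifted down by one. Hence there are a nonempty $W$ and a $p\geq0$ with
$$H_{p+1}(\TT(\cA,W))\neq0\qquad\mbox{and}\qquad\wH_{q-p}(\Sigma_{W})\neq0.$$
An isolated vertex of $G[W]$ would be a cone point of $\Sigma_{W}$. So $G[W]$ has none, and $\Sigma_{W}=\Ind(G'-N[W])$. The entries of $\ba$ are positive on $W$, and the members of $\cA$ contained in $W$ are the independent sets $A\subset W$ with $\ba(W\setminus A)\leq k'-1$, where $k'=k-\ba(V\setminus(F\cup W))\leq k$. By Proposition \ref{key}, we have $W\in\cW_{k}$ and $\comp G[W]\leq p$.

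The set $F$ is independent in $G-N[W]$. Applying \eqref{hochster} to this graph and using \eqref{ext}, we get $\delta(W)\leq|F|+(q-p)+1=i-p$.
\end{proof}

We turn to ordinary powers. Lemma \ref{weights} and Proposition \ref{upper} below are due to Wang and Lu \cite[Lemma 3.5 and Theorem 1.1]{wl2026}. We give proofs to keep the paper self-contained. For a graph $H$, let $\cM(H)$ be the monoid generated by the vectors $\be_{u}+\be_{v}$ with $uv\in E(H)$.

\begin{lemma}\label{weights}
Let $H$ be a connected graph with an edge, and let $s\geq\mu(H)$. Then there is a vector $\bb\in\NN^{V(H)}$ satisfying one of the following.
\begin{enumerate}
\item[(a)] $|\bb|=2s+1$, and $\bb-\be_{v}\in\cM(H)$ for every vertex $v$.
\item[(b)] $H$ is bipartite, $|\bb|=2s$, and $\bb-\be_{v}-\be_{v'}\in\cM(H)$ whenever $v$ and $v'$ lie on opposite sides.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a connected subgraph $H'$ {\it $s$-good} if it has such a vector, where (b) is allowed only if $H'$ has an edge. A vertex is $0$-good and an edge is $1$-good. If $H'$ is $s$-good and has an edge, adding a generator of $\cM(H')$ to $\bb$ shows that it is $(s+1)$-good.

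Let $H'$ be $s$-good with vector $\bb$. Let $u=v_{0},v_{1},\ldots,v_{2t+1}=u'$ be a walk with both ends in $H'$. Assume that its inner vertices are distinct and lie outside $H'$, except that its last edge may be an edge of $H'$. We claim that the union $H''$ of $H'$ and the walk is $(s+t)$-good. Put $\bff=\be_{v_{1}}+\cdots+\be_{v_{2t}}$. Let $1\leq i,j\leq2t$ with $i$ even and $j$ odd. Taking alternate edges of the walk, we see that $\cM(H'')$ contains
$$\bff,\qquad\bff+\be_{u}+\be_{u'},\qquad\bff+\be_{u}-\be_{v_{i}},\qquad\bff+\be_{u'}-\be_{v_{j}}.$$
It also contains $\bff-\be_{v_{i}}-\be_{v_{j}}$ if $j<i$, and $\bff+\be_{u}+\be_{u'}-\be_{v_{i}}-\be_{v_{j}}$ if $i<j$.

If $\bb$ satisfies (a), add the first, third, and fourth displayed vectors to $\bb-\be_{v}$, $\bb-\be_{u}$, and $\bb-\be_{u'}$, respectively. This shows that $\bb+\bff$ satisfies (a).

Suppose that $\bb$ satisfies (b) and that $u,u'$ lie on opposite sides. Then $H''$ is bipartite, and $\bb+\bff$ satisfies (b). Indeed, for two vertices of $H'$ we use $\bff$. For one vertex of $H'$ and one inner vertex we use the third or fourth vector. For two inner vertices we add one of the last two vectors to $\bb$ or to $\bb-\be_{u}-\be_{u'}$.

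Suppose that $\bb$ satisfies (b) and that $u,u'$ lie on the same side. Then $\bb+\be_{u}+\bff$ satisfies (a). Indeed, for $v$ on the side of $u$, the vector $\bb+\be_{u}-\be_{v}$ lies in $\cM(H')$, as we see by using an edge at $u$, and we add $\bff$ to it. For $v$ on the other side, we add the second vector to $\bb-\be_{u'}-\be_{v}$. For $v_{i}$ and $v_{j}$, we add the third vector to $\bb$ and the fourth to $\bb+\be_{u}-\be_{u'}$. This proves the claim.

Now take a factor-critical extension of $H$ with $2\mu(H)+1$ vertices. By (F2), it is built from ears of lengths $2t_{1}+1,2t_{2}+1,\ldots$ with $\sum t_{i}=\mu(H)$. The first ear is a cycle, so we may assume that the initial vertex lies in $H$. The new vertices have degree two, so they are never ends of ears. Skipping them turns the $i$-th ear into a walk in $H$ of length at most $2t_{i}+1$, and we add these walks in order. A walk of odd length is handled by the claim. A walk of even length is first prolonged by an edge of the subgraph already built. If the first walk has even length, we instead start from its first edge and add the rest. Each step raises the parameter by at most $t_{i}$. Finally, we add the remaining edges of $H$ as walks of length one. Hence $H$ is $s$-good for all $s\geq\mu(H)$.
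\end{proof}

Write $\bip H$ for the number of bipartite components of $H$.

\begin{prop}\label{upper}
For every $W\in\cW_{k}$, we have $\depth S/I(G)^{k}\leq\bip G[W]+\delta(W)$.
\end{prop}
\begin{proof}
By \eqref{hochster}, there is an independent set $F\subset V\setminus N[W]$ such that, with $G'=G-N[F]$ and $q=\delta(W)-|F|-1$, we have $\wH_{q}(\Ind(G'-N[W]))\neq0$. If $W=\emptyset$, put $\bb=0$. Otherwise, choose a vector on each component of $G[W]$ by Lemma \ref{weights}, with parameters $s$ summing to $k-1$, and let $\bb$ be the sum of these vectors. Put $\ba=\bb-\sum_{v\in F}\be_{v}$ and $\Delta=\Delta_{\ba}(I(G)^{k})$.

Every face of $\Delta$ is an independent set of $G'$. Let $F'$ be such an independent set, and put $T=N(F')\cap W$. After we invert the variables in $F\cup F'$, the ideal $I(G)$ is generated by the variables in $N(F\cup F')$ and the edges of $G'-N[F']$. Hence $F'\in\Delta$ if and only if $\bb(T)+m(T)\leq k-1$. Here $m(T)$ is the largest number of generators of $\cM(G[W]-T)$, with repetitions allowed, whose sum is at most $\bb$.

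Consider a component with parameter $s$, and let $T'$ be the part of $T$ in it. Since $\bb$ dominates a sum of $s$ edges of this component, and at most $\bb(T')$ of them meet $T'$, the component contributes at least $s$ to $\bb(T)+m(T)$. In case (a), it contributes exactly $s$ if $T'=\emptyset$. If $v\in T'$, the same count for $\bb-\be_{v}$ shows that it contributes at least $s+1$. In case (b), it contributes exactly $s$ if $T'$ lies in one side, because that side has weight $s$ and meets every edge. If $v,v'\in T'$ lie on opposite sides, the count for $\bb-\be_{v}-\be_{v'}$ shows that it contributes at least $s+1$. Thus $F'\in\Delta$ if and only if $N(F')$ misses each component of type (a) and misses a side of each component of type (b).

Let $t\leq\bip G[W]$ be the number of components of type (b). Let $\Delta_{j}$ consist of the faces $F'$ of $\Delta$ such that $N(F')$ misses the first $j$ of them entirely. Then $\Delta_{0}=\Delta$ and $\Delta_{t}=\Ind(G'-N[W])$. The complex $\Delta_{j-1}$ is the union of two subcomplexes, according to which side of the $j$-th component is missed. Each is a cone whose apex is any vertex of that side, and their intersection is $\Delta_{j}$. By the Mayer--Vietoris sequence, $\wH_{q+t}(\Delta)\neq0$. Takayama's formula now gives $H^{\delta(W)+t}_{\mathfrak m}(S/I(G)^{k})\neq0$.
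\end{proof}

Combining the two bounds proves Conjecture \ref{conj2}.

\begin{thm}\label{main2}
For every graph $G$ and every $k\geq1$, we have
$$\depth S/I(G)^{(k)}\geq\min_{W\in\cW_{k}}\{\comp G[W]+\delta(W)\}\geq\depth S/I(G)^{k}.$$
\end{thm}
\begin{proof}
The first inequality is Proposition \ref{lower}. The second follows from Proposition \ref{upper}, because $\bip G[W]\leq\comp G[W]$.
\end{proof}

Since $\cW_{j}\subset\cW_{k}$ for $j\leq k$, we also get $\depth S/I(G)^{(j)}\geq\depth S/I(G)^{k}$ whenever $j\leq k$. So Conjecture \ref{conj1} becomes true if the symbolic power on its right side is replaced by the ordinary power.

\end{document}
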